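\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{geometry,amssymb,amsmath,hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Observation}[Theorem]{Observation}

\newcommand{\gaussm}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}
\newcommand{\PG}[2]{\operatorname{PG}(#1,#2)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}_K}
\newcommand{\GL}{\operatorname{GL}}

\begin{document}

\title{Optimal constant dimension codes and $q$-Steiner systems over all finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{$q$-Steiner system} $S_q(2,k,n)$ is a set of $(k-1)$-dimensional subspaces of $\PG{n-1}{q}$ covering every line exactly once. Nontrivial examples are known for $(q,k,n)=(2,3,13)$ and for admissible $n$ beyond a threshold that depends on both $k$ and $q$. We remove the dependence on the field. If $n$ is large in terms of $k$ alone, then for every prime power $q$ such a system exists if and only if $n\equiv 1,k\pmod{k(k-1)}$. This gives the exact value of $A_q(n,2k-2;k)$ for all $q$ simultaneously. For all other $n$ we show that the packing bound is missed by at most $q^{n+O_k(1)}$, and by at most $q^{O_k(1)}$ if $k-1$ divides $n-1$.
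\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $q$ be a prime power. We describe the projective geometry $\PG{n-1}{q}$ by the subspaces of $\F_q^n$.\footnote{From here on all dimensions are vector space dimensions, taken over $\F_q$ unless another field is indicated.} Those of dimension $1$, $2$, and $3$ are the \emph{points}, \emph{lines}, and \emph{planes}. There are $\gaussm{n}{k}{q}$ subspaces of dimension $k$, and we abbreviate the numbers of points and lines by
$$
[n]:=\gaussm{n}{1}{q}=\frac{q^n-1}{q-1}\qquad\text{and}\qquad b_n:=\gaussm{n}{2}{q}=\frac{[n][n-1]}{[2]}.
$$
A \emph{$q$-Steiner system} $S_q(t,k,n)$ is a set of $k$-dimensional subspaces of $\F_q^n$ such that every $t$-dimensional subspace lies in exactly one of them. For $t=1$ these are the \emph{$k$-spreads}, whose existence is decided by $n$ and $k$ alone. For $2\le t<k<n$, to our knowledge, no triple $(t,k,n)$ was known for which a system exists over all finite fields, or even over infinitely many. We prove that for $t=2$ and any $k$, all but finitely many of the numerically feasible dimensions $n$ admit a system over every finite field.

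The question is part of the main problem of subspace coding. Write $A_q(n,d;k)$ for the largest size of a \emph{constant dimension code}, i.e., of a set of $k$-dimensional subspaces of $\F_q^n$ in which the \emph{subspace distance} $\dim(U+U')-\dim(U\cap U')$ of two distinct members is at least $d$. The distance $d=2k$ corresponds to partial spreads. The next distance, $d=2k-2$, means that no line is covered twice. Hence we have the \emph{packing bound} $A_q(n,2k-2;k)\le b_n/b_k$, with equality precisely for the systems $S_q(2,k,n)$.

Section~\ref{sec_known} recalls earlier work and compares it with our result. Section~\ref{sec_tools} contains the algebraic construction on which everything rests, together with a result on signed decompositions. They are combined in Section~\ref{sec_main}, which ends with the main result, Theorem~\ref{thm_main}. Section~\ref{sec_conclusion} describes what remains open.

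\section{Known results for constant dimension codes}
\label{sec_known}

\noindent
For partial spreads there are exact formulas that hold over all fields at once.

\begin{Theorem}(\cite{andre} for $r=0$, \cite{beutelspacher} for $r=1$)
\label{thm_spreads}
If $n\ge 2k$ and $r:=n\bmod k\le 1$, then $A_q(n,2k;k)=\frac{q^n-q^{k+r}}{q^k-1}+1$ for every prime power $q$.
\end{Theorem}

Kurz \cite{kurz} proved the same formula for $q=r=2$ and $k\ge4$, and N\u{a}stase and Sissokho \cite{ns} proved it for all $k>[r]$. These results bear on the next distance through the Johnson bound $A_q(n,2k-2;k)\le\frac{[n]}{[k]}A_q(n-1,2k-2;k-1)$, see \cite{xiafu}. Much less is known about matching constructions. For $n\ge 2k$, lifted maximum rank distance (MRD) codes give $A_q(n,2k-2;k)\ge q^{2(n-k)}$, see \cite{silva}. For fixed $q$ and $n\to\infty$ the packing bound is asymptotically sharp \cite{blackburn}. The first nontrivial $q$-Steiner system with $t\ge2$, an $S_2(2,3,13)$, was found by computer \cite{braun}. The general existence result is due to Keevash, Sah, and Sawhney.

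\begin{Theorem}(see \cite{kss})
\label{thm_kss}
Fix $q$ and $t<k$. If $n\ge n_0(q,k)$ and $\gaussm{k-i}{t-i}{q}$ divides $\gaussm{n-i}{t-i}{q}$ for $0\le i<t$, then an $S_q(t,k,n)$ exists.
\end{Theorem}

Our Theorem~\ref{thm_main} shows that for $t=2$ the threshold can be chosen independently of $q$. It is thus a $q$-analog of Wilson's theorem \cite{wilson} that is as uniform in the field as Theorem~\ref{thm_spreads}. For planes it reads as follows.

\begin{Corollary}
There is an absolute constant $C$ such that for all $n\ge C$ and all prime powers $q$ the difference
$$
\frac{(q^n-1)(q^{n-1}-1)}{(q^3-1)(q^2-1)}-A_q(n,4;3)
$$
\begin{itemize}
\item[(a)] is zero if $n\equiv 1,3\pmod 6$;
\item[(b)] is at most $q^{C}$ if $n\equiv 5\pmod 6$;
\item[(c)] is at most $q^{n+C}$ if $n$ is even.
\end{itemize}
\end{Corollary}

Large fields need a different method. A $k$-dimensional subspace contains about $q^{2k-4}$ lines, while the number of such subspaces is only polynomial in $q$. So for fixed $n$ and $k\ge3$ and large $q$, a random half of the lines almost surely supports no $k$-dimensional subspace at all. The randomly sampled template and the random removal process used in \cite{kss} are therefore unavailable. We replace both by an explicit polynomial construction (Lemmas~\ref{lemma_labels} and~\ref{lemma_cell}). Theorem~\ref{thm_kss} is not used.

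Several ideas are taken from earlier work:
\begin{itemize}
\item The absorption of a signed decomposition into an algebraic template, by splitting and elimination, is due to Keevash \cite{keevash}. It was carried over to subspaces, with templates defined over an extension field, in \cite{kss}.
\item Reducing the index of a design to one by enlarging each point to a vector space goes back to Wilson's block spreading construction, see \cite{blanchard}.
\item Fat subspaces and the action of linear groups over an extension field on them were used in \cite{itoh,gdd} for designs of larger index. See \cite{wu} for recent constructions of $q$-analogs of group divisible designs.
\end{itemize}

\section{Constructions and signed decompositions}
\label{sec_tools}

\noindent
Fix $k\ge 3$ and call the $k$-dimensional subspaces \emph{blocks}. We identify sets of subspaces with their formal sums. For a subspace $U$ let $\partial U$ be the sum of its lines, and extend $\partial$ linearly. A set of lines is \emph{decomposable} if it equals $\partial\Phi$ for a set of blocks $\Phi$, which is then a \emph{decomposition}.

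For a formal sum of lines $f$, let $|f|$ be the sum of its coefficients, and let the \emph{degree} $d_f(P)$ be the sum of the coefficients of the lines through the point $P$. We call $f$ \emph{admissible} if $b_k$ divides $|f|$ and $[k-1]$ divides all degrees. If $B$ is a block, then $\partial B$ is admissible. Since $\sum_Pd_f(P)=(q+1)|f|$, so is every $f$ whose degrees all vanish.

\begin{Theorem}(see \cite{delsarte,gabidulin,silva})
\label{thm_mrd}
Let $B$ be a block in $W=\F_{q^w}$. The graphs of the maps $B\to W$, $x\mapsto\alpha x+\beta x^q$, where $\alpha,\beta\in W$, decompose the set of lines of $B\oplus W$ that meet $0\oplus W$ trivially.
\end{Theorem}

For $w=k$ let $\Omega$ be this decomposition, and let $\Omega'$ arise by adding $x^{q^2}$ to each map. Counting roots gives:

\begin{Observation}
\label{obs_trade}
There are two decompositions $\Omega$ and $\Omega'$ of the same nonempty set of lines of $\F_q^{2k}$ such that each member of $\Omega$ meets each member of $\Omega'$ in at most a line.
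\end{Observation}

\begin{Theorem}(see \cite{cmpz}, building on \cite{bl})
\label{thm_scattered}
For every $q$ and $h\ge2$ there is a $3h$-dimensional $\F_q$-subspace of $\F_{q^{2h}}^3$ which meets every $1$-dimensional $\F_{q^{2h}}$-subspace in $\F_q$-dimension at most $1$.
\end{Theorem}

\begin{Lemma}
\label{lemma_pbd}
Let $b\ge 2$. Over any finite field, a vector space of dimension $d\ge b$ has a family of subspaces, of dimensions between $b$ and $3b+3$, that covers every line exactly once.
\end{Lemma}
\begin{proof}
We use induction on $d$ and may assume $d\ge 3b+4$. Put $h=\lceil d/3\rceil$ and embed the space into the subspace of Theorem~\ref{thm_scattered}. Its intersections with the $2$-dimensional $\F_{q^{2h}}$-subspaces cover every line exactly once. Each of them has dimension at least $d-2h\ge h-2\ge b$. Each has at most $q^{2h}+1$ points, and hence dimension at most $2h<d$. Apply the induction hypothesis to each of them.
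\end{proof}

Now fix an integer $g\ge k$ and put $K=\F_{q^g}$. We write $x\lesssim y$ if $x\le q^cy$ for a constant $c$ that depends \emph{only on $k$ and $g$}.\footnote{Since $q\ge2$, every constant factor is $\lesssim1$. No lower bound on $q$ is needed anywhere.} The $K$-subspaces of $K$-dimension $1$ and $2$ are called \emph{$K$-points} and \emph{$K$-lines}. The $K$-span of a subspace $U$ is denoted by $KU$. Following \cite{gdd}, $U$ is \emph{fat} if $\dim_KKU=\dim U$. So a line either is fat or lies in a $K$-point. For subspaces $A,A'$ of a fat subspace we have $KA\cap KA'=K(A\cap A')$.

Let $Z=K^2$ and let $\Gamma$ be the set of fat lines of $Z$. Fix a block $B_0\subseteq\{(x,x^q):x\in K\}$. All its lines are fat. A \emph{flat block} is an image of $B_0$ under an injective $K$-linear map defined on $Z$.

For a $K$-space $W$ let $\Gamma[W]$ be the set of lines of $Z\oplus W$ that project onto a member of $\Gamma$. Each of them is the graph of $a|_\ell$ for a unique $\ell\in\Gamma$ and a unique $a\in\Hom(Z,W)$, and we denote it by $(\ell,a)$. For an $\F_q$-linear map $\varphi\colon Z\to W$ let $\hat\varphi(\ell)$ be the $K$-linear map that agrees with $\varphi$ on $\ell$. We call $\{(\ell,\hat\varphi(\ell)):\ell\in\Gamma\}$ the \emph{section} of $\varphi$. It is the image of $\Gamma$ under $z\mapsto(z,\varphi(z))$. The map $\varphi\mapsto\hat\varphi$ is $\F_q$-linear, and $\hat\varphi$ is constant if $\varphi$ is $K$-linear.

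Our first aim is to attach labels to the lines of $\Gamma[W]$ that tell each line to which block it belongs.

\begin{Lemma}
\label{lemma_select}
For all $d,h\ge1$ there are polynomials $\alpha_1,\dots,\alpha_h$ on $(\F_q^d)^h$, of degree bounded in terms of $d$ and $h$ only, such that $\sum_i\alpha_i(u_1,\dots,u_h)u_i\neq0$ unless $u_1=\dots=u_h=0$.
\end{Lemma}
\begin{proof}
By iteration it suffices to treat $h=2$. Writing the norm of $\F_{q^d}$ over $\F_q$ as a sum of monomials, we obtain a $d$-linear form $\nu$ on $\F_q^d$ with $\nu(u,\dots,u)\ne0$ for $u\neq0$. Choose an irreducible binary form $F(s,t)=s^{d+1}+t\sum_{i=0}^dc_is^{d-i}t^i$ over $\F_q$, and put
$$
\alpha_1=\nu(u_1,\dots,u_1),\qquad
\alpha_2=\sum_{i=0}^dc_i\,\nu(\underbrace{u_1,\dots,u_1}_{d-i},\underbrace{u_2,\dots,u_2}_{i}).
$$
If $u_1,u_2$ are independent, the claim follows from $\alpha_1\neq0$. Otherwise $u_1=su$ and $u_2=tu$ with $u\ne0$ and $(s,t)\neq(0,0)$, and then $\alpha_1u_1+\alpha_2u_2=F(s,t)\,\nu(u,\dots,u)\,u\ne0$.
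\end{proof}

\begin{Lemma}
\label{lemma_labels}
There are a $K$-space $W_*$, an $\F_q$-space $\mathcal P$ of functions $\Gamma\to\F_q$ containing the constants, and $\F_q$-linear forms $\xi_\ell$ on $\Hom(Z,W_*)$ for $\ell\in\Gamma$, such that $|W_*|,|\mathcal P|\lesssim1$ and the following hold.
\begin{enumerate}
\item[(i)] One can choose a basis $v_1(\ell),v_2(\ell)$ of each $\ell\in\Gamma$ so that the $\F_q$-coordinates of $v_1$ and $v_2$ belong to $\mathcal P$.
\item[(ii)] The map sending $a$ to the function $\xi(a)\colon\ell\mapsto\xi_\ell(a)$ maps $\Hom(Z,W_*)$ onto $\mathcal P$.
\item[(iii)] The set $\{(\ell,a):\xi_\ell(a)=0\}$ is a disjoint union of sections, one of which is the section of $0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\omega_1,\dots,\omega_g$ be a basis of $K$ and let $e_1,e_2$ be the standard $K$-basis of $Z$. For $\ell\in\Gamma$ we have $Z=\bigoplus_s\omega_s\ell$. So $e_i=\sum_s\omega_su_{is}(\ell)$ with unique vectors $u_{is}(\ell)\in\ell$, and these vectors span $\ell$. Let $y_1,\dots,y_h\colon\Gamma\to\F_q$, where $h=4g^2$, be all their $\F_q$-coordinates.

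Lemma~\ref{lemma_select}, applied to the $u_{is}$, gives a nonzero vector $v_1\in\ell$. Applied to the elements $\det(v_1,u_{is})\in K\cong\F_q^g$, it gives coefficients for a combination $v_2$ of the $u_{is}$ with $\det(v_1,v_2)\ne0$. The coordinates of $v_1$ and $v_2$ are polynomials in $y_1,\dots,y_h$ of degree at most some $D=D(g)$. Let $\mathcal P$ consist of all functions given by such polynomials. Then (i) holds.

If $\varphi\colon Z\to\F_q\subseteq K$ is a coordinate function, then $\hat\varphi(\ell)(e_i)=\sum_s\omega_s\varphi(u_{is}(\ell))$. Hence for each $j$ there are an $\F_q$-linear map $\varphi_j\colon Z\to K$ and an $\F_q$-linear form $\lambda_j$ on $\Hom(Z,K)$ with
$$
y_j(\ell)=\lambda_j(\hat\varphi_j(\ell))\qquad\text{for all }\ell\in\Gamma.
$$
Let $W_*$ have one coordinate in $K$ for each word $\mu$ over $\{1,\dots,h\}$ of length $1\le|\mu|\le D+1$. Thus $a\in\Hom(Z,W_*)$ has components $a_\mu\in\Hom(Z,K)$. Write $y^\mu$ for the product of the $y_j$ over the letters of $\mu$, and define
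$$
\xi_\ell(a)=\sum_{0\le|\mu|\le D}y^\mu(\ell)\,\beta_\mu(a),\qquad\text{where}\quad\beta_\mu(a)=\sum_{j=1}^h\lambda_j(a_{\mu j}).
$$
The values $\beta_\mu(a)$ can be prescribed freely, which gives (ii).

Put $\beta_\mu=0$ for $|\mu|=D+1$. For $c\in\Hom(Z,W_*)$ let $\psi_c\colon Z\to W_*$ be the $\F_q$-linear map whose component at the word $\mu j$ is $c_{\mu j}-\beta_{\mu j}(c)\varphi_j$. Since $\beta_{\mu j}(c)$ involves only components of $c$ at longer words, the linear map $c\mapsto\hat\psi_c(\ell)$ is unitriangular, and so bijective, for each $\ell$. Hence the sections of the $\psi_c$ partition $\Gamma[W_*]$. Moreover, the sum
$$
\xi_\ell\big(\hat\psi_c(\ell)\big)=\sum_{0\le|\mu|\le D}\Big(y^\mu(\ell)\beta_\mu(c)-\sum_{j=1}^hy^{\mu j}(\ell)\beta_{\mu j}(c)\Big)
$$
telescopes to $\beta_\emptyset(c)$. The sections with $\beta_\emptyset(c)=0$ therefore give (iii).
\end{proof}

From now on let $\eta=|K|^{-6k-5}$.

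\begin{Lemma}
\label{lemma_cell}
There are a $K$-space $W_0$ with $|W_0|\lesssim1$ and a set $G\subseteq\Gamma[W_0]$ with the following properties.
\begin{enumerate}
\item[(i)] The set $\Gamma[W_0]\setminus G$ is a disjoint union of at most $|W_0|^2/q$ sections.
\item[(ii)] The set $G$ is decomposable.
\item[(iii)] For all $a\in\Hom(Z,W_0)$, apart from a fraction of at most $\eta$, every flat block in the graph of $a$ belongs to some decomposition of $G$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Let $\mathcal Q$ be the space of functions $\Gamma\to B_0$ with coordinates in $\mathcal P$. Let $r\ge2$ be minimal with $|\mathcal Q|q^{-r}\le\eta$, and put $W_0=W_*^{kr}$. Applying Lemma~\ref{lemma_labels} in each component, we obtain \emph{labels} $\xi_\ell(a)\in B_0^r$ such that $a\mapsto\xi(a)$ maps $\Hom(Z,W_0)$ onto $\mathcal Q^r$. For $p\in\mathcal Q^r$ put
$$
\Gamma_p=\{(\ell,a):\xi_\ell(a)=p(\ell)\}.
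$$
This is the translate of $\Gamma_0$ by any $a$ with $\xi(a)=p$. Hence $\Gamma_p$ has a partition into sections, and we can choose this partition to contain the section of any one such $a$.

Let $G$ be the set of lines whose label, an $r$-tuple of vectors, has rank at least $2$. Its complement is the union of the $\Gamma_p$ over the at most $q^{k+r}$ constants $p$ of rank at most $1$. Each of these consists of $q^{-kr}|W_0|^2$ sections. As $k+r-kr\le-1$, we obtain (i).

Fix an $\F_q$-linear projection $\pi\colon Z\to B_0$. For $\gamma\in\GL_2(K)$ and $t=1,2$, the function $w^\gamma_t=\pi\gamma^{-1}v_t$ lies in $\mathcal Q$. Fix arbitrary $p_3,\dots,p_r\in\mathcal Q$. A \emph{pattern} consists of positions $1\le i<j\le r$, scalars $\alpha_s\in\F_q$ for $i<s<j$, and vectors $c_s\in B_0$ for $s>j$. For each $\gamma$ and each pattern consider
$$
p=\big(0,\dots,0,\ w_1^\gamma,\ \alpha_{i+1}w_1^\gamma,\dots,\alpha_{j-1}w_1^\gamma,\ w_2^\gamma,\ p_{j+1}+c_{j+1},\dots,p_r+c_r\big)\in\mathcal Q^r,
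$$
with $w_1^\gamma$ in position $i$ and $w_2^\gamma$ in position $j$. Partition $\Gamma_p$ into sections, and for each of the corresponding maps $\varphi$ take the block $\{(z,\varphi(z)):z\in\gamma B_0\}$.

We claim that these blocks decompose $G$. For $\ell\subseteq\gamma B_0$ the vectors $w^\gamma_t(\ell)=\gamma^{-1}v_t(\ell)$ are independent, so all lines of these blocks lie in $G$. Conversely, let $(\ell,a)\in G$. The position $i$ must be that of the first nonzero entry $w_1$ of its label, and $j$ must be that of the first entry $w_2\notin\langle w_1\rangle$. The label then determines the rest of the pattern. Since the lines of $B_0$ are fat, there is a unique $\gamma\in\GL_2(K)$ with $\gamma w_t=v_t(\ell)$ for $t=1,2$, and it satisfies $\ell\subseteq\gamma B_0$. Finally, $(\ell,a)$ lies in exactly one section of the resulting $\Gamma_p$. This proves (ii).

For uniformly random $a$, the $r$ components of $\xi(a)$ fail to span $\mathcal Q$ with probability at most $|\mathcal Q|q^{-r}\le\eta$. Suppose that they span $\mathcal Q$. A flat block in the graph of $a$ has the form $B=\{(z,a(z)):z\in\gamma B_0\}$. The functions $w_1^\gamma$ and $w_2^\gamma$ are linearly independent. So after applying a suitable element of $\GL_r(\F_q)$ to all labels, which does not change $G$, we have $\xi(a)=(w_1^\gamma,w_2^\gamma,p_3,\dots,p_r)$ for some $p_s\in\mathcal Q$. Carry out the construction with these $p_s$. Then $p=\xi(a)$ occurs for our $\gamma$, and we may include the section of $a$ in the partition of $\Gamma_p$. The resulting decomposition contains $B$.
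\end{proof}

We turn to signed decompositions. Those of constant sums of subspaces were studied in \cite{rs}. We need an explicit local formula for arbitrary sums of lines.

\begin{Lemma}
\label{lemma_local}
Let $f$ be a formal sum of lines of $\F_q^{k+2}$. Then $q^{2k-3}f=\partial\Phi$, where the block $B$ has the coefficient
$$
\Phi(B)=q\sum_{\ell\subseteq B}f(\ell)-[k-2]\sum_{P\subseteq B}\frac{d_f(P)}{[k-1]}+\big([k-2]^2-qb_{k-2}\big)\frac{|f|}{b_k}.
$$
\end{Lemma}
\begin{proof}
A subspace of dimension $j$ lies in $b_{k+2-j}$ blocks, and $b_i-b_{i-1}=q^{i-2}[i-1]$. Fix a line $\ell_0$, and put $f_0=f(\ell_0)$ and $\sigma=\sum_{P\subseteq\ell_0}d_f(P)$. The coefficients of the lines that meet $\ell_0$ in a point add up to $\sigma-(q+1)f_0$. Hence
\begin{align*}
\sum_{B\supseteq\ell_0}\sum_{\ell\subseteq B}f(\ell)&=(b_k-b_{k-2})f_0+(b_{k-1}-b_{k-2})\big(\sigma-(q+1)f_0\big)+b_{k-2}|f|\\
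&=q^{2k-4}f_0+q^{k-3}[k-2]\sigma+b_{k-2}|f|,\\
\sum_{B\supseteq\ell_0}\sum_{P\subseteq B}d_f(P)&=(b_k-b_{k-1})\sigma+b_{k-1}(q+1)|f|=[k-1]\big(q^{k-2}\sigma+[k-2]\,|f|\big).
\end{align*}
Substituting gives $\sum_{B\supseteq\ell_0}\Phi(B)=q^{2k-3}f_0$.
\end{proof}

The \emph{load} of a list of sets of vectors is the largest number of its members that contain a common nonzero vector. The \emph{$K$-load} of a list of subspaces is the load of the list of their $K$-spans. For an integer combination of subspaces, each subspace is listed as often as the absolute value of its coefficient.

\begin{Lemma}
\label{lemma_greedy}
Let $V'\subseteq V''$ be $K$-spaces and $h\le k+2$. Let $S_1,\dots,S_J\subseteq V''$ be a list of load at most $\Lambda$, where each $S_j$ has size $\lesssim1$ and contains a nonzero vector. Suppose that for each $j$ at least half of the tuples in $(V')^h$ are allowed. Then one can choose allowed tuples $z^j$ such that the sets $S_j+Kz^j_1+\dots+Kz^j_h$ have load $\lesssim\Lambda|V''|/|V'|$.
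\end{Lemma}
\begin{proof}
Choose the tuples one after the other. Call a vector \emph{full} if it lies in at least $q^c\Lambda|V''|/|V'|$ of the enlarged sets constructed so far. Since $J\le\Lambda|V''|$, the number of full vectors is $\lesssim q^{-c}|V'|$. For a random tuple $z$, each vector $s+\sum_i\lambda_iz_i$ with $s\in S_j$ and $0\ne\lambda\in K^h$ is uniform on a coset of $V'$. So if the constant $c$ is large, there is an allowed tuple for which none of these vectors is full. With such choices, a nonzero vector that has become full lies in at most $\Lambda$ further sets.
\end{proof}

\begin{Lemma}
\label{lemma_signed}
Let $V$ be a $K$-space with $N$ elements, and let $\theta=|K|^{-\rho}$ for an integer $\rho\ge1$ with $\theta^3N\ge|K|^{k+3}$. Let $\Psi$ be an integer combination of subspaces of $V$, each of dimension at least $k$ and size $\lesssim1$, with $K$-load $\lesssim\theta^3N$. If $L=\partial\Psi$ is admissible, then $L=\partial\Phi$ for an integer combination $\Phi$ of blocks with $K$-load $\lesssim\theta N$.
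\end{Lemma}
\begin{proof}
\emph{Auxiliary subspaces.} Choose a chain $V=V_0\supset V_1\supset\dots\supset V_s$ as follows. Let $V_1$ be a $K$-subspace of size $\theta N$, descend by $K$-hyperplanes to a $K$-line $V_{s-1}$, and let $V_s$ have $\F_q$-dimension $5$. Let $\mathcal L_0$ be the support of $L$, and for $i\ge1$ let $\mathcal L_i$ be the set of all lines of $V_i$. The $K$-load $\Lambda_i$ of $\mathcal L_i$ satisfies $\Lambda_0\lesssim\theta^3N$ and $\Lambda_i\lesssim|V_i|$.

Let $0\le i<s$. For each point $P$ of $V_i$ outside $V_{i+1}$ choose a line $F_P\subseteq V_{i+1}$. Then, for each $\ell\in\mathcal L_i$ not contained in $V_{i+1}$, choose a line $F_\ell\subseteq V_{i+1}$ that meets $\ell$ trivially and differs from all $F_P$ with $P\subseteq\ell$. As $\dim V_{i+1}\ge5$, at least half of the pairs of vectors of $V_{i+1}$ span a suitable line. Let $\mathcal E$ be the list consisting of $V_s$ and of all the subspaces
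$$
\ell+F_\ell\qquad\text{and}\qquad P+F_P+F_\ell\quad(P\subseteq\ell,\ P\not\subseteq V_{i+1}).
$$

For $i<s-1$ we make these choices by Lemma~\ref{lemma_greedy}. Put $\kappa_i=|V_i|/|V_{i+1}|$. Applied to the sets $KP$, the lemma gives planes $P+F_P$ of $K$-load $\lesssim\kappa_i$. Then the sets $K\ell\cup\bigcup_PK(P+F_P)$ have load $\lesssim\kappa_i\Lambda_i$, and we apply the lemma to them. So level $i$ contributes $\lesssim\kappa_i^2\Lambda_i$ to the $K$-load of $\mathcal E$. Level $s-1$ contributes only $\lesssim1$ subspaces. Since $\kappa_0=1/\theta$ and $\kappa_i\le|K|$ otherwise, $\mathcal E$ has $K$-load $\lesssim\theta N$. Its members have dimension at most $5\le k+2$. By Lemma~\ref{lemma_greedy} with $V'=V''=V$, we can enlarge them to dimension $k+2$ and keep the $K$-load $\lesssim\theta N$.

\emph{Reduction over $R=\mathbb Z[1/q]$.} Call an $R$-combination of lines \emph{local} if it is admissible over $R$ and supported in one member of $\mathcal E$. We claim that $L$ is a sum of local combinations. It suffices to show that an admissible $f$ supported on $\mathcal L_i$ is congruent, modulo local combinations, to a combination supported in $V_{i+1}$.

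For points $P,P'$ of a subspace $E$ with $\dim E\ge3$, choose a plane of $E$ through both. Let $\tau(P,P',E)$ be $1/q$ times the difference of the line pencils of $P$ and of $P'$ in this plane. Its vector of degrees is $P-P'$.

Fix a point $\bar P$ on each $F_P$, and put $\tau_P=\tau(P,\bar P,P+F_P)$. For $\ell\in\mathcal L_i$ not contained in $V_{i+1}$, fix a bijection $P\mapsto P^*$ from the points of $\ell$ to those of $F_\ell$, and put $\tau_{P,\ell}=\tau(P,P^*,P+F_\ell)$. The combinations
$$
\ell-F_\ell-\sum_{P\subseteq\ell}\tau_{P,\ell}\qquad\text{and}\qquad\tau_{P,\ell}-\tau_P-\tau(\bar P,P^*,F_P+F_\ell)\quad(P\not\subseteq V_{i+1})
$$
have all degrees zero, so they are local. If $P\subseteq V_{i+1}$, then $\tau_{P,\ell}$ is supported in $V_{i+1}$. Hence $f$ is congruent to $\sum_{P\not\subseteq V_{i+1}}d_f(P)\tau_P$ plus a combination supported in $V_{i+1}$. Each nonzero term $d_f(P)\tau_P$ is local, because $[k-1]$ divides $d_f(P)$ and $|\tau_P|=0$. This proves the claim.

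\emph{Clearing denominators.} By the claim and Lemma~\ref{lemma_local}, we have $L=\sum_Bc_B\partial B$ with $c_B\in R$, where $B$ runs over the blocks contained in members of $\mathcal E$. The number $\Delta=[k][k-1]$ is coprime to $q$. So we can choose integers $0\le c'_B<\Delta$ with $c_B'\equiv c_B\pmod{\Delta R}$. Then
$$
L=\sum_Bc'_B\partial B+\Delta L',
$$
where $L'$ is an integer combination of lines with $K$-load $\lesssim\theta N$. Extend each line $\ell$ in the list of $L'$ to a subspace of dimension $k+2$ by Lemma~\ref{lemma_greedy}, and apply Lemma~\ref{lemma_local} to the admissible sum $\Delta\ell$. This gives $q^{2k-3}L=\partial\Phi_1$ for an integer combination $\Phi_1$ of blocks with $K$-load $\lesssim\theta N$.

On the other hand, a subspace $U$ of dimension $d\ge k$ satisfies $\sum_{B\subseteq U}\partial B=\gaussm{d-2}{k-2}{q}\partial U$, and $\gaussm{d-2}{k-2}{q}\equiv1\pmod q$. Let $\Delta'\lesssim1$ be the product of these coefficients over the dimensions occurring in $\Psi$. Then $\Delta'L=\partial\Phi_2$ with $\Phi_2$ of $K$-load $\lesssim\theta^3N$. Choose integers $\alpha,\beta$ with $\alpha q^{2k-3}+\beta\Delta'=1$ and $|\alpha|,|\beta|\lesssim1$, and take $\Phi=\alpha\Phi_1+\beta\Phi_2$.
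\end{proof}

\section{Main theorem}
\label{sec_main}

\noindent
We keep $3\le k\le g$ and $K=\F_{q^g}$. Let $\rho$ be sufficiently large in terms of $k$ and $g$, put $\theta=|K|^{-\rho}$, and let $C_0=C_0(k,g)$ be sufficiently large in terms of $k$, $g$, and $\rho$. The constants hidden in $\lesssim$ depend on neither $\rho$ nor $C_0$.

Let $V$ be a $K$-space with $N=q^n$ elements, where $n\ge C_0$. A possibly empty family $\mathcal H$ of subspaces of $V$ is called \emph{sparse} if:
\begin{itemize}
\item each $H\in\mathcal H$ has dimension at least $k$ and has codimension at most $k^3$ in $KH$;
\item for each $H\in\mathcal H$, every $K$-point either lies in $H$ or meets $H$ in at most a point;
\item no two members share a line, and $\sum_{H\in\mathcal H}|KH|\le q^{n-C_0}$.
\end{itemize}
Fix a sparse family, and let $\Sigma$ be the set of fat lines of $V$ that lie in no member of $\mathcal H$.

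\begin{Lemma}
\label{lemma_template}
There are a partition $\Sigma=T\sqcup L$, a partition of $T$ into decomposable sets of size $\lesssim1$, called \emph{cells}, and a set of $K$-lines, called \emph{good}, with the following properties.
\begin{enumerate}
\item[(i)] Each good $K$-line has a cell such that every flat block in this $K$-line belongs to some decomposition of the cell.
\item[(ii)] For each $v\ne0$ there are at most $2\eta N$ vectors $z$ for which $Kv+Kz$ is not a good $K$-line.
\item[(iii)] There is a family $\mathcal Y$ of $K$-subspaces of size at most $\theta N$, covering every $K$-line exactly once, such that each cell lies in a member of $\mathcal Y$.
\item[(iv)] We have $L=\partial\Psi$, where $\Psi$ is as in Lemma~\ref{lemma_signed}.
\end{enumerate}
\end{Lemma}
\begin{proof}
By a \emph{copy} of a set of lines we mean its image under an injective $\F_q$-linear map. Let $W'$ be a $K$-space. By Lemma~\ref{lemma_cell}, the set $\Gamma[W_0\oplus W']$ is the disjoint union of
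\begin{itemize}
\item the copies of $G$ under the maps $(z,w)\mapsto(z,w,a'(z))$ with $a'\in\Hom(Z,W')$, and
\item at most $|W_0|^2/q$ copies of $\Gamma[W']$, under maps $(z,w')\mapsto(z,\varphi(z),w')$.
\end{itemize}
Put $M=3g\rho$ and $W=W_0^M$. Iterating, we partition $\Gamma[W]$ into copies of $G$, which will be the cells, and at most $q^{-M}|W|^2=\theta^3|W|^2$ copies of $\Gamma$. Call the graph of $(a,a')\in\Hom(Z,W_0\oplus W_0^{M-1})$ good if $a$ has the property in Lemma~\ref{lemma_cell}(iii). The cell belonging to $a'$ in the first step of the iteration then satisfies (i).

Let $\mathcal Y$ be given by Lemma~\ref{lemma_pbd} over the field $K$, with $b=\dim_KW+M+2$. Its members have size at most $q^{c}$, where $c$ depends only on $k$, $g$, and $\rho$. Write each $Y\in\mathcal Y$ as a direct sum $X\oplus W$ of $K$-spaces. The fraction of its $K$-lines that meet $W$ nontrivially is at most $(|K|+1)/|X|\le\theta^3$. The fat lines in the other $K$-lines are partitioned into copies of $\Gamma[W]$, one for each $K$-line of $X$, and we treat each copy as above. In this way the fat lines of $Y$ are partitioned into cells and at most $2\theta^3|Y|^2$ \emph{leftover} copies of $\Gamma$. The fraction of $K$-lines of $Y$ that are not good is at most $\eta+\theta^3$.

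Now move this structure by a uniformly random element of $\GL_K(Y)$, independently for each $Y$. Fix $v\ne0$. The sets $Y\setminus Kv$ with $v\in Y$ partition $V\setminus Kv$. So, by transitivity, the expected number of leftover copies whose $K$-span contains $v$ is $\lesssim\theta^3N$. Likewise, the expected number of $z\notin Kv$ for which $Kv+Kz$ is not good is at most $(\eta+\theta^3)N$. Both numbers are sums of at most $N$ independent variables with values in $[0,q^{2c}]$. By Hoeffding's inequality, each exceeds its expectation by $\theta^3N$ with probability at most $\exp(-2\theta^6q^{-4c}N)<1/(2N)$. Fix an outcome in which this happens for no $v$.

Next, discard the structure in every $Y$ that contains a $K$-line of some $KH$ with $H\in\mathcal H$. In such a $Y$ no $K$-line is good, and each $K$-line gives a leftover copy of $\Gamma$. A discarded $Y$ through $v$ contains a vector of $\bigcup_HKH$ outside $Kv$. So there are at most $q^{n-C_0}$ of them, and each of our two numbers grows by at most $\theta^3N$. Let $T$ be the union of the remaining cells. Then $T\subseteq\Sigma$, and (i)--(iii) hold.

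The set $L=\Sigma\setminus T$ is the sum of the leftover copies of $\Gamma$ minus the fat lines of the members of $\mathcal H$. We have $\Gamma=\partial Z-\sum_S\partial S$, where $S$ runs over the $K$-points of $Z$. Thus the leftover copies contribute to $\Psi$ as required. For $H\in\mathcal H$, apply Lemma~\ref{lemma_pbd} over $K$ to $KH$ with $b=k^3+k$, or take the family $\{KH\}$ if $\dim_KKH<b$. Each member $U$ satisfies $|U|\lesssim1$ and $\dim(U\cap H)\ge k$. The set of fat lines of $H$ is
$$
\sum_U\Big(\partial(U\cap H)-\sum_{S\subseteq U\cap H}\partial S\Big),
$$
where $S$ again runs over $K$-points. The subspaces occurring here have $K$-load $\lesssim|KH|$. Summing over $\mathcal H$ gives (iv).
\end{proof}

When speaking of loads, we regard a cell as the set of vectors on its lines. By (i), a good $K$-line is contained in its cell in this sense. Hence a cell belongs to $\lesssim1$ good $K$-lines. As the cells share no line, a nonzero vector lies in at most $N$ cells.

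\begin{Lemma}
\label{lemma_place}
Let each of $S_1,\dots,S_J$ be the union of the $K$-spans of one or two blocks, and let $\mathcal C$ be a set of cells. Suppose that both lists have load $\lesssim\theta N$.\footnote{How large $\rho$ must be depends on the constant in this hypothesis. This is harmless, since the lemma is applied only four times.} Then for each $j$ one can choose vectors $z^j_1,\dots,z^j_{k+2}$, which are $K$-independent modulo the span $U_j$ of $S_j$, such that the following holds. Put $S_j'=S_j+\sum_iKz^j_i$, and call a $K$-line \emph{new for $j$} if it lies in $S_j'$ but not in $U_j$.
\begin{enumerate}
\item[(i)] All new $K$-lines are good. Their cells, listed over all $j$, are pairwise distinct and do not belong to $\mathcal C$.
\item[(ii)] The list of these cells and the list of the sets $S_j'$ have load $\lesssim\theta N$.
\end{enumerate}
\end{Lemma}
\begin{proof}
We choose the tuples in order. Call a cell \emph{used} if it is in $\mathcal C$ or belongs to an earlier new $K$-line. We stop if the load of the used cells exceeds $q^c\theta N$, where $c$ is a constant to be fixed below.

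Consider step $j$. A uniformly random tuple defines a $K$-linear map $\psi\colon U_j\oplus K^{k+2}\to V$ that is the identity on $U_j$. It fails to be injective with probability $\lesssim1/N$. There are at most $|K|^{6k+4}$ $K$-lines in $S_j+K^{k+2}$ that do not lie in $U_j$. Each has a basis $x,y$ such that either $x\in S_j$ or $\psi(x)$ is uniform, while $\psi(y)$ is uniform and independent of $\psi(x)$. By Lemma~\ref{lemma_template}(ii), the probability that $\psi$ is injective and some new $K$-line is not good is at most $2\eta|K|^{6k+4}\le1/4$. The probability that some new $K$-line has a used cell is $\lesssim q^c\theta$, since $\psi(y)$ would lie in a used cell through $\psi(x)$.

Suppose that $\psi$ is injective and two new $K$-lines have the same cell. Then some $3$-dimensional $K$-subspace not contained in $U_j$ is mapped into a member $Y$ of $\mathcal Y$. This subspace has a basis $x,x',y$ with $y\notin U_j+Kx+Kx'$. The vectors $\psi(x)$ and $\psi(x')$ determine $Y$, and $\psi(y)$ is uniform and independent of them. So this event has probability $\lesssim\theta$.

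For large $\rho$, at least half of the tuples therefore avoid all these events. We choose one of them uniformly at random. Given the earlier choices, a fixed vector lies in $S_j'\setminus S_j$ with probability $\lesssim1/N$. A fixed $K$-line is new for $j$ with probability $\lesssim1/N$ if it meets $S_j$ nontrivially, and with probability $\lesssim1/N^2$ otherwise. The first case occurs for $\lesssim\theta N$ indices, and $J\lesssim\theta N^2$. So for each $K$-line these bounds add up to $\lesssim\theta$.

Fix $v\neq0$. Let $X_v$ be the number of steps in which $v$ lies in $S'_j\setminus S_j$ or in the cell of a new $K$-line. There are $\lesssim N$ good $K$-lines whose cell contains $v$. Hence the conditional probabilities of these events have deterministic upper bounds with sum at most some $\mu$, where $\theta N\le\mu\lesssim\theta N$ and $\mu$ does not depend on $c$. It follows that $\mathbb E\,2^{X_v}\le e^\mu$, and so
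$$
\mathbb P(X_v\ge2\mu)\le(e/4)^\mu<1/N.
$$
Thus with positive probability $X_v<2\mu$ for all $v\ne0$. Each step uses $\lesssim1$ cells, so all loads then remain $\lesssim\theta N$, with a constant independent of $c$. If $c$ exceeds that constant, the process is never stopped.
\end{proof}

\begin{Theorem}
\label{thm_decomposition}
Let $3\le k\le g$, let $q$ be any prime power, and let $V$ be an $\F_{q^g}$-space of $\F_q$-dimension $n\ge C_0(k,g)$. Let $\Sigma$ be the set of fat lines that lie in no member of a given sparse family. If $\Sigma$ is admissible, then $\Sigma$ is decomposable.
\end{Theorem}
\begin{proof}
Write $\Sigma=T\sqcup L$ as in Lemma~\ref{lemma_template}. Since $T$ is decomposable, $L$ is admissible. By Lemma~\ref{lemma_signed} we have $L=\partial\Phi$, where $\Phi$ is a list of signed blocks of $K$-load $\lesssim\theta N$. We will modify $\Phi$ until its negative blocks can be removed from a decomposition of $T$.

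We use the following fact. Let $A$ be a subspace of a $K$-subspace $U$, and let $E$ be spanned over $\F_q$ by vectors that are $K$-independent modulo $U$. Then every subspace $A'\subseteq A\oplus E$ satisfies
\begin{equation}
\label{eq_generic}
KA'\cap U=K(A'\cap A),\qquad\text{and $A'$ is fat if $A'\cap A$ is fat.}
\end{equation}
Indeed, a basis of a complement of $A'\cap A$ in $A'$ is $K$-independent modulo $U$.

A \emph{round} consists of the following two operations, which preserve $\partial\Phi$.

\emph{Splitting.} Apply Lemma~\ref{lemma_place}, with $\mathcal C=\emptyset$, to the sets $KB$ for $B$ in $\Phi$. Let $E$ be the $\F_q$-span of $k$ of the vectors chosen for $B$. Place the families of Observation~\ref{obs_trade} in $B\oplus E$ so that $B\in\Omega$, and replace $\pm B$ by $\pm(\Omega'-(\Omega-B))$. For each line $\ell$ of $B$, exactly one of the resulting blocks meets $B$ in $\ell$. It has the sign of $B$, and we say that it is \emph{near $\ell$}. The other blocks meet $B$ in at most a point, and we call them \emph{far}.

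\emph{Elimination.} The signs of the blocks near a line $\ell$ add up to $L(\ell)\in\{0,1\}$. So we can match each negative block $B^-$ near $\ell$ with its own positive block $B^+$ near $\ell$. Apply Lemma~\ref{lemma_place} to the sets $KB^+\cup KB^-$, where $\mathcal C$ is the set of cells used in the splitting. Divide the vectors chosen for a pair so that they span subspaces $E_0,E_+,E_-$ of dimensions $k-2,2,2$, and put $B^0=\ell\oplus E_0$. Place copies $\Omega_\pm,\Omega'_\pm$ of the families of Observation~\ref{obs_trade} in $B^\pm\oplus E_0\oplus E_\pm$ so that $B^\pm\in\Omega_\pm$ and $B^0\in\Omega'_\pm$. Replace $B^+-B^-$ by
$$
(\Omega'_+-B^0)+(\Omega_--B^-)-(\Omega_+-B^+)-(\Omega'_--B^0).
$$
Each of these blocks meets the corresponding $B^\pm$ in at most a point or in a line different from $\ell$.

By Lemma~\ref{lemma_place}(ii), the $K$-load remains $\lesssim\theta N$ after each operation. We carry out two rounds.

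\emph{After the first round all blocks are fat.} For the far blocks this follows from \eqref{eq_generic}. It also follows for the unmatched near blocks, since their lines $\ell$ belong to $L$ and so are fat. Again by \eqref{eq_generic}, every line other than $\ell$ in a block near $\ell$ is fat. A further application of \eqref{eq_generic} shows that the blocks produced by elimination are fat.

\emph{After the second round the negative blocks are fat, and the $K$-lines in their $K$-spans, listed over all negative blocks, are good and have pairwise distinct cells.} In the second splitting each space $B\oplus E$ is fat. The negative blocks in it belong to the same family of Observation~\ref{obs_trade}. So they pairwise meet in at most a point, and their $K$-spans share no $K$-line. By \eqref{eq_generic}, all $K$-lines in the span of a far block are new. So are all $K$-lines other than $K\ell$ in the span of a block near $\ell$.

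Matched blocks $B^+$ and $B^-$ come from different members of the list, and no $K$-line is new for two members. Hence $KB^+\cap KB^-=K\ell$. It follows that $B^+\cap B^-=\ell$ and that $(B^++B^-)\oplus E_0\oplus E_+\oplus E_-$ is fat. The negative blocks of the elimination are those of $\Omega_+-B^+$ and of $\Omega'_--B^0$. They pairwise meet in at most a point, because the ambient spaces of the two families intersect in $B^0\in\Omega'_-$. So their $K$-spans share no $K$-line. By \eqref{eq_generic}, a $K$-line in one of these spans is either new in the elimination, or it lies in $KB^-$ and differs from $K\ell$. In the latter case it was new in the splitting, and it takes the place of the same $K$-line of the removed negative block $B^-$. The claim now follows from Lemma~\ref{lemma_place}(i).

\emph{Absorption.} Write the final list as $\Phi^+-\Phi^-$, and let $B\in\Phi^-$. As $B$ is fat, an isomorphism $B\to B_0$ extends to a $K$-linear surjection $\pi\colon KB\to Z$. Let $T_B$ be the set of lines of $KB$ that $\pi$ maps onto lines of $B_0$. Since the lines of $B_0$ are fat, $T_B$ is decomposed by the flat blocks $\sigma(B_0)$, where $\sigma$ runs over the $K$-linear right inverses of $\pi$. These blocks lie in distinct $K$-lines of $KB$. For one fixed $\sigma$, the map
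$$
x\mapsto x+\big((\pi|_B)^{-1}-\sigma\big)(\pi x)
$$
is an automorphism of $\pi^{-1}(B_0)$ which preserves $T_B$ and sends $\sigma(B_0)$ to $B$. So $T_B$ also has a decomposition that contains $B$.

The flat blocks obtained from all $B\in\Phi^-$ lie in good $K$-lines with pairwise distinct cells. By Lemma~\ref{lemma_template}(i), some decomposition of $T$ contains all of them. Switching to the second decomposition of each $T_B$, we obtain a decomposition $\mathcal D$ of $T$ with $\Phi^-\subseteq\mathcal D$. Then $(\mathcal D-\Phi^-)+\Phi^+$ decomposes $T+L=\Sigma$.
\end{proof}

For the empty family we obtain $q$-analogs of group divisible designs of index one, in the sense of \cite{gdd}.

\begin{Corollary}
\label{cor_gdd}
Let $3\le k\le g$, and let $x\ge C_0(k,g)$ be a multiple of $g$. Suppose that $k-1$ divides $x-g$, and that $k$ divides $x$ or $x-g$. Then for every $q$ the set of fat lines of $\F_{q^g}^{x/g}$ is decomposable.
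\end{Corollary}
\begin{proof}
This set has degrees $q^{g-1}[x-g]$ and size $q^{g-1}[x][x-g]/[2]$. As $[k]$ and $[k-1]$ are coprime, it is admissible.
\end{proof}

It remains to reach the dimensions $n$ that have no suitable divisor $g$. For this we use the classical method of inflating a group divisible design and filling in its groups.

\begin{Theorem}
\label{thm_main}
For each $k\ge3$ there is a constant $C=C(k)$ such that the following holds for all $n\ge C$ and all prime powers $q$.
\begin{itemize}
\item[(a)] An $S_q(2,k,n)$ exists if and only if $n\equiv1$ or $n\equiv k\pmod{k(k-1)}$. For these $n$ we have
$$
A_q(n,2k-2;k)=\frac{(q^n-1)(q^{n-1}-1)}{(q^k-1)(q^{k-1}-1)}.
$$
\item[(b)] If $k-1$ divides $n-1$, then $0\le b_n/b_k-A_q(n,2k-2;k)\le q^C$.
\item[(c)] In all cases, $0\le b_n/b_k-A_q(n,2k-2;k)\le q^{n+C}$.
\end{itemize}
\end{Theorem}
\begin{proof}
Put $m=k(k-1)$. The necessity in (a) is known, see \cite{bnw}, and we recall the argument. A Steiner system requires that $[k-1]$ divides $[n-1]$, i.e., that $k-1$ divides $n-1$. It also requires that $[k]$ divides $[n][n-1]$. Hence $[k]=[i][j]$ for the coprime numbers $i=\gcd(k,n)$ and $j=\gcd(k,n-1)$. If $i,j\ge2$, then $[i][j]<[ij]\le[k]$. So $k$ divides $n$ or $n-1$.

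Since $[k][k-1]$ divides $[m]$, the residues of $[d-1]$ modulo $[k-1]$ and of $b_d$ modulo $b_k$ depend only on $d$ modulo $m$. In particular, $\partial U$ is admissible if $\dim U\equiv1,k\pmod m$.

First let $n\equiv k\pmod m$. Apply Corollary~\ref{cor_gdd} with $g=k$ and $x=n$, and add the $\F_{q^k}$-points as blocks. This gives an $S_q(2,k,n)$ for all such $n\ge C_0(k,k)$.

For general $n$, let $g\ge k$ be a multiple of $k-1$, let $x\ge C_0(k,g)$ be a multiple of $gk$, and suppose that $w=n-x\ge k$. Write $\F_q^n=X\oplus W$, where $X=\F_{q^g}^{x/g}$ and $\dim W=w$. Decompose the fat lines of $X$ by Corollary~\ref{cor_gdd}, and apply Theorem~\ref{thm_mrd} to $B\oplus W$ for each block $B$ of this decomposition. This decomposes the set of lines that project onto fat lines of $X$. The uncovered lines are those of the subspaces $S\oplus W$, where $S$ runs over the fewer than $q^x$ $\F_{q^g}$-points of $X$. Any two of these subspaces meet in $W$.

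For (c), take $g=m$ and choose $x$ so that $k\le w<k+gk$. Then at most $q^{x+2(g+w)}\le q^{n+C}$ lines are uncovered.

Now suppose that $k-1$ divides $n-1$. Choose a large $g\equiv k-n\pmod m$, which is a multiple of $k-1$, and then choose $x$ as above. Both can be taken to depend only on $k$ and on $n$ modulo $m$. We have $w\equiv n$ and $g+w\equiv k\pmod m$.

Fix $S$, and from now on let $K=\F_{q^k}$. Give $S\oplus W$ the structure of a $K$-space such that $W=W'\oplus A$, where $W'$ is a $K$-subspace and $A$ is spanned by fewer than $k$ vectors that are $K$-independent modulo $W'$. This is possible for $g\ge k^2$. Then $\dim KW\le w+k^2$, and a $K$-point that contains a line of $W$ lies in $W'$.

If $n\equiv1\pmod m$, let $\mathcal H=\{W\}$. Otherwise choose $h\equiv n\pmod m$ with $k\le h<k^2$. In that case let $\mathcal H$ consist of $W$ and of $b_k-1$ fat subspaces of dimension $h$, such that any two members intersect trivially. For large $g$ these subspaces can be chosen greedily. In both cases $\sum_{H\in\mathcal H}\partial H$ is admissible; in the second case this is because $b_h\equiv b_w\pmod{b_k}$. Moreover, for large $g$ we have
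$$
\sum_{H\in\mathcal H}|KH|\le q^{w+k^2}+b_kq^{k^3}\le q^{g+w-C_0(k,k)}.
$$
So $\mathcal H$ is sparse. The corresponding set $\Sigma$ arises from $\partial(S\oplus W)-\sum_H\partial H$ by removing the lines of the $K$-points not contained in $W$. These $K$-points are blocks, so $\Sigma$ is admissible. Decompose $\Sigma$ by Theorem~\ref{thm_decomposition} and add these $K$-points. We obtain a decomposition of the set of all lines of $S\oplus W$ that lie in no member of $\mathcal H$.

Use such a decomposition for every $S$ but one. On the remaining subspace $S\oplus W$ use an $S_q(2,k,g+w)$, which exists by the first case. No line is covered twice. If $n\equiv1\pmod m$, every line is covered, which completes (a). Otherwise at most $q^xb_kb_h\le q^C$ lines are uncovered, which proves (b).
\end{proof}

We remark that (c) is best possible up to the value of $C$. If $k-1$ does not divide $n-1$, the codewords through a point induce a partial $(k-1)$-spread in $\F_q^{n-1}$ that cannot be a spread. So every point lies on an uncovered line, and $b_n/b_k-A_q(n,2k-2;k)\ge[n]/([k][k-1])$.

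\section{Conclusion}
\label{sec_conclusion}

\noindent
Apart from finitely many dimensions for each $k$, the existence of an $S_q(2,k,n)$ does not depend on the field, just as for spreads. The constant $C(k)$ is effective but very large, mainly because of the degree $D$ and the number of words in Lemma~\ref{lemma_labels}. In particular, our method says nothing about small cases such as the $q$-analog $S_q(2,3,7)$ of the Fano plane.

We have not proved the corresponding statement for $t\ge3$. Our argument uses that every point behaves in the same way with respect to the extension field $K$. For $t\ge3$, the $(t-1)$-dimensional subspaces that are not fat would need a separate treatment, and one would also need substitutes for Lemmas~\ref{lemma_pbd} and~\ref{lemma_signed}. Can the threshold in Theorem~\ref{thm_kss} be chosen independently of $q$ for all $t$?

If $k-1$ does not divide $n-1$, then the upper bounds for partial spreads in \cite{beutelspacher,kurz,ns}, inserted into the Johnson bound, improve on the packing bound by a term of order $q^{n+O_k(1)}$. Theorem~\ref{thm_main}(c) shows that this is the right order. It would be interesting to know whether the Johnson bound is attained up to an error that is independent of $n$.

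\end{document}
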